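\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\DeclareMathOperator{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\MST}{\operatorname{MST}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{An Instance-Dependent Bound on the Subtour-LP Integrality Gap\\ for Metric TSP that Reaches $4/3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Karlin, Klein, and Oveis Gharan showed that every solution $x$ of the subtour LP can be rounded to a tour of cost at most $(3/2-\varepsilon)c(x)$ \cite{kko22}, and Song raised the certified saving to $\varepsilon>2.78621\cdot10^{-18}$ \cite{song26}. We strengthen this theorem by a saving that depends on $x$ and can be as large as the optimal value $1/6$. For every feasible $x$, with no restriction on its denominators or its support, a deterministic polynomial-time algorithm returns a tour of cost at most
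\[
\tfrac43c(x)+\min\{\tfrac23\Psi(x),\,400\,\Phi(x)\}.
\]
Here $\Psi(x)$ is the sum of $c_e\min\{x_e,1-x_e\}$ over the edges outside chains of tight sets, and $\Phi(x)$ measures how far $x$ is from an integral spanning structure after short distances are contracted. The coefficient $4/3$ is best possible. We do not improve the worst-case value of $\varepsilon$.
\end{abstract}

\section{Introduction}

In the metric traveling salesperson problem we are given a metric $c$ on a finite set $V$ and seek a cheapest Hamiltonian cycle. The standard lower bound is the subtour LP \cite{dfj54,hk70}, which minimizes $c(x)=\sum_ec_ex_e$ subject to
\begin{equation}\label{eq:lp}
x\geq0,\qquad x(\delta(v))=2\quad(v\in V),\qquad x(\delta(S))\geq2\quad(\varnothing\ne S\subsetneq V).
\end{equation}
Wolsey \cite{wolsey80} showed that the Christofides--Serdyukov algorithm \cite{chr76,ser78} loses at most a factor $3/2$ against this bound. The true integrality gap is conjectured to be $4/3$.

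Karlin, Klein, and Oveis Gharan went below $3/2$, first for the approximation ratio \cite{kko21} and then for the integrality gap \cite{kko22}, with a saving of $10^{-36}$. Gurvits, Klein, and Leake increased the saving to $2.18\cdot10^{-34}$ \cite{gkl24}, and Song increased it to more than $2.78621\cdot10^{-18}$ \cite{song26}. These theorems certify the same tiny saving for every $x$.

Large savings are known when the whole of $x$ has a special form. The ratio $4/3$ holds for half-integral triangle points \cite{bc11}, half-integral cycle cut instances \cite{jkw23}, half-integral square points \cite{bha26}, and optimal solutions with at most $|V|+8$ nonzero coordinates \cite{vvbm26}. Haddadan and Newman obtain a constant saving on the edges of value one for a class of half-integral points \cite{hn19}.

For arbitrary $x$, a well-known averaging argument gives a tour of cost at most
\begin{equation}\label{eq:classical}
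\tfrac43c(x)+\tfrac23\sum_ec_ex_e(1-x_e);
\end{equation}
we recall it in Section~\ref{sec:classical}. It charges for every fractional edge. It therefore misses $4/3$ on the $k$-donuts of Boyd and Seb\H{o} \cite{bs21}, a family with gap tending to $4/3$ in which fractional edges carry a third of the cost.

\subsection{Our result}

Fix a feasible $x$ and any root $r\in V$. A set $S$ is \emph{tight} if $x(\delta(S))=2$. We write $E(A,B)$ for the edges between disjoint sets $A$ and $B$, and $x(A,B)$ for their total value.

\begin{definition}[Chain edges]\label{def:chain}
An edge $e$ with $x_e>0$ is a \emph{chain edge} if there are pairwise disjoint tight sets $A,B,C\subseteq V\setminus\{r\}$ with $x(A,B)=x(B,C)=1$ and $e\in E(A,B)$. Put
\[
\Psi(x):=\sum_{e\text{ not a chain edge}}c_e\min\{x_e,1-x_e\}.
\]
\end{definition}

Our second parameter does not require any set to be exactly tight.

\begin{definition}[Fractionality across scales]\label{def:phi}
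For $t\geq0$, let $\cP_t$ be the partition of $V$ into the components of $\{e:c_e\leq t\}$. Let $\|m\|:=\min\{m,|m-1|\}$ be the distance from $m\geq0$ to $\{0,1\}$, and let $\MST$ be the cost of a minimum spanning tree. Put
\[
\Phi(x):=c(x)-\MST+\int_0^\infty\sum_{\{A,B\}\subseteq\cP_t}\|x(A,B)\|\,dt,
\]
where the sum is over pairs of distinct parts.
\end{definition}

\begin{theorem}[Informal version of Theorem~\ref{thm:main}]\label{thm:informal}
Every feasible $x$ can be rounded in deterministic polynomial time to a tour of cost at most $\frac43c(x)+\min\{\frac23\Psi(x),400\,\Phi(x)\}$.
\end{theorem}

The first bound holds edge by edge. There is a distribution over tours that uses each chain edge $\frac43x_e$ times in expectation, exactly as the $4/3$ conjecture asks, and every other edge at most $2x_e$ times. The values on the chain edges are arbitrary. So is the solution inside and around the sets $A,B,C$, and chains may be nested to any depth.

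In particular, the ratio is below $3/2$ whenever chain edges and edges of value one carry more than three quarters of the LP cost. If they carry $90\%$ of it, the ratio is at most $7/5$. Table~\ref{tab:savings} compares the savings. Running our algorithm alongside that of \cite{song26} achieves the largest of the last three entries.

\begin{table}[ht]
\centering
\caption{Savings $\varepsilon$ in the bound $(3/2-\varepsilon)c(x)$. Each row applies to every feasible $x$. The $4/3$ conjecture corresponds to $\varepsilon=1/6$.}
\label{tab:savings}
\medskip
\begin{tabular}{lll}
\toprule
Year & Reference & Saving\\
\midrule
2022 & Karlin, Klein, and Oveis Gharan \cite{kko22} & $10^{-36}$\\
2024 & Gurvits, Klein, and Leake \cite{gkl24} & $2.18\cdot10^{-34}$\\
2026 & Song \cite{song26} & $2.78621\cdot10^{-18}$\\
2026 & Theorem~\ref{thm:main}(a) & $1/6-\frac23\Psi(x)/c(x)$\\
2026 & Theorem~\ref{thm:main}(b) & $1/6-400\,\Phi(x)/c(x)$\\
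\bottomrule
\end{tabular}
\end{table}

{\bf What is not proved.} The $4/3$ conjecture is Theorem~\ref{thm:informal} without the error term, and we do not prove it. When $\Psi(x)\geq c(x)/4$ and $\Phi(x)\geq c(x)/2400$, our bound is no better than $3/2$. The improvement over \cite{song26} is therefore in the dependence on the instance, and not in the worst-case constant.

{\bf Organization.} Section~\ref{sec:overview} explains the method and its sources. Section~\ref{sec:prelim} states the classical results that we use. Section~\ref{sec:proof} proves the main theorem and shows that its leading coefficient is sharp.

\section{Technique overview}\label{sec:overview}

Section~\ref{sec:slack} recalls why the known general savings are small. Section~\ref{sec:classical} describes the classical route to the coefficient $4/3$, and Section~\ref{sec:ours} outlines how we extend it.

\subsection{The slack-vector framework}\label{sec:slack}

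The analyses in \cite{kko22,gkl24,song26} sample a max-entropy tree and perturb the fractional parity correction $x/2$. An edge is reduced only on a rare parity event. The reduction must also be small, because all near-minimum cuts have to be repaired afterwards. We use neither max-entropy trees nor the structure of near-minimum cuts.

\subsection{Tours from two-edge-connected subgraphs}\label{sec:classical}

Let $T$ be a random spanning tree with marginals $(1-1/|V|)x$, or with marginals $x$ after the usual splitting of the root. Put $1/3$ on each edge of $T$ and $2x_e/3$ on each other edge. Every cut with an odd number of tree edges then has value at least one, and this gives Eq.~\eqref{eq:classical}. In the same spirit, every two-edge-connected spanning multigraph $H$ yields a tour of cost at most $\frac43c(H)$ \cite{mmp90,ms16}.

Now let a bundle $E(A,B)$ have total value one, spread over many edges. We would like to treat it as a single edge. But cuts inside $A$ may need one edge of the bundle while cuts inside $B$ need another, and failing either demand can be far more expensive than the bundle itself.

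\subsection{Summary of our approach}\label{sec:ours}

{\bf Step 1: One arc in each direction.}
Following Khuller and Vishkin \cite{kv94}, we bidirect $x$ and sample an arc set that enters every set avoiding $r$ at least twice. We first route each relevant bundle through two auxiliary vertices. If the two ends are tight, this forces the sample to use the bundle exactly once in each direction.

{\bf Step 2: Alignment.}
Suppose that a set is entered exactly twice. Then its interior can be exchanged with the interior from another sample, whatever the tails of the arcs leaving it. We use this freedom to put the two opposite arcs of a bundle on the same edge, without changing any marginal. Gluing distributions across tight cuts is a familiar device \cite{cr98,hn19,li26}. In the directed setting it needs tightness only in the individual sample, so it degrades linearly when a set is not tight.

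{\bf Step 3: Parity along a chain.}
We sample an even subgraph that contains each selected edge with probability $2/3$. All bundles of a chain then have the same parity, and one aligned bundle makes this parity odd with probability $2/3$. Consequently every bundle of the chain is used once with probability $2/3$ and twice with probability $1/3$. Jin, Klein, and Williamson \cite{jkw23} reach these frequencies by a Markov chain, under the assumptions that $x$ is half-integral and all its tight cuts are cycle cuts. Their class and our chain edges are incomparable.

{\bf Step 4: Removing exact tightness.}
We apply Steps~1 and~2 to the partitions $\cP_t$ at geometrically spaced scales and charge every failure to $\Phi(x)$.

\section{Preliminaries}\label{sec:prelim}

Section~\ref{sec:notation} fixes notation, and Section~\ref{sec:tools} lists the results that we quote.

\subsection{Notation}\label{sec:notation}

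We assume $|V|\geq3$ and that $c$ and $x$ are rational. For $\varnothing\ne S\subsetneq V$, put $\epsilon_S:=x(\delta(S))-2\geq0$, and put $\epsilon_V:=0$. The constraints in Eq.~\eqref{eq:lp} imply $x_e\leq1$. A \emph{tour} is a connected spanning multigraph with even degrees. It can be shortcut to a Hamiltonian cycle of no greater cost.

Two sets \emph{overlap} if they intersect and neither contains the other. A \emph{hierarchy} is a laminar family that contains $V$ and all singletons. The \emph{children} of a member are the maximal members properly contained in it. Children of the same member are \emph{siblings}.

For an arc set $K$, let $d_K(U)$ be the number of arcs entering $U$. This function is submodular. We call $K$ \emph{$2$-rooted} if $d_K(U)\geq2$ for every nonempty vertex set $U$ with $r\notin U$. A distribution is \emph{explicit} if it is given as a list of outcomes and probabilities of polynomial size.

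\subsection{Minimum cuts and two polytopes}\label{sec:tools}

The first result is the cactus representation of minimum cuts, in rooted form.

\begin{lemma}[\cite{dkl76}]\label{lem:cactus}
Let $\cH_0$ consist of $V$, $\{r\}$, and the tight subsets of $V\setminus\{r\}$ that overlap no other such subset. Then $\cH_0$ is a hierarchy, computable in polynomial time. Suppose that $S\in\cH_0$ has $k$ children and that some union of at least two and at most $k-1$ of them is tight. Then the children can be ordered $A_1,\ldots,A_k$ so that
\[
x(V\setminus S,A_1)=x(A_1,A_2)=\cdots=x(A_{k-1},A_k)=x(A_k,V\setminus S)=1.
\]
\end{lemma}

We call such an $S$ a \emph{chain}; it has $k\geq3$. The displayed bundles exhaust the boundaries of the children, so the tight unions of children are exactly the intervals.

Every chain edge lies in a bundle $E(A_i,A_{i+1})$ of a chain. Indeed, the sets $A\cup B$ and $B\cup C$ in Definition~\ref{def:chain} are tight and overlap. They are therefore intervals of one chain, and $A$ and $B$ are adjacent intervals. Conversely, every support edge of such a bundle is a chain edge because $k\geq3$.

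\begin{lemma}[{\cite{edmonds73,frank79}; see \cite[Chapter~53]{schrijver03}}]\label{lem:rooted}
In a digraph with root $r$, every arc vector $z$ with $0\leq z\leq1$ and $z(\delta^-(U))\geq2$ for all nonempty $U\not\ni r$ is a convex combination of $2$-rooted arc sets. Every $2$-rooted arc set contains two disjoint spanning arborescences rooted at $r$.
\end{lemma}

\begin{lemma}[\cite{ej73}]\label{lem:even}
Every two-edge-connected multigraph $H$ has a random edge set $Z$ with all degrees even such that $\Pr[e\in Z]=2/3$ for every edge $e$.
\end{lemma}

\begin{proof}
By \cite{ej73} (see \cite[Chapter~29]{schrijver03}), the convex hull of the even edge sets is given by $0\leq z\leq1$ and $z(F)-z(\delta(U)\setminus F)\leq|F|-1$ for all $F\subseteq\delta(U)$ of odd size. The constant vector $2/3$ satisfies this for $|F|\geq3$. It does so for $|F|=1$ because $H$ has no bridge.
\end{proof}

The convex combinations in Lemmas~\ref{lem:rooted} and~\ref{lem:even} can be computed explicitly in polynomial time \cite{gls88}. The two arborescences can also be found in polynomial time \cite[Chapter~53]{schrijver03}.

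\section{Proof of the upper bound}\label{sec:proof}

Section~\ref{sec:main} deduces the main theorem from two rounding lemmas. Sections~\ref{sec:aux}--\ref{sec:align} develop the construction that they share. Sections~\ref{sec:chain} and~\ref{sec:scales} prove the two lemmas, and Section~\ref{sec:sharp} gives a tight example.

\subsection{Proof of the main theorem}\label{sec:main}

\begin{theorem}[Formal version of Theorem~\ref{thm:informal}]\label{thm:main}
Given a metric $c$, a solution $x$ of Eq.~\eqref{eq:lp}, and a root $r$, a deterministic polynomial-time algorithm finds a Hamiltonian cycle whose cost is at most each of
\[
\text{\rm(a)}\quad\tfrac43c(x)+\tfrac23\Psi(x),
\qquad\qquad
\text{\rm(b)}\quad\tfrac43c(x)+400\,\Phi(x).
\]
In neither bound can $4/3$ be decreased, whatever constant multiplies the error term.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:chain} gives an explicit distribution over tours whose expected cost is at most (a). Take its cheapest outcome.

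Lemma~\ref{lem:scales} gives a two-edge-connected spanning multigraph $H$ with $c(H)\leq c(x)+300\,\Phi(x)$. Take $Z$ from Lemma~\ref{lem:even}. Use each edge of $Z$ once and each other edge of $H$ twice. This is a tour of expected cost $\frac43c(H)$, so its cheapest outcome satisfies (b).

Shortcut the cheaper of the two tours. The last assertion is Lemma~\ref{lem:sharp}.
\end{proof}

\subsection{The auxiliary digraph}\label{sec:aux}

In this and the next two subsections, $\cH$ is an arbitrary hierarchy. Its members need not be tight.

\begin{definition}[Links and hubs]\label{def:aux}
Choose some sibling pairs $\{A,B\}$ with $x(A,B)>0$. We call them \emph{links}, and we call $A$ and $B$ their \emph{ends}. For a link $\ell$ and $e\in E(A,B)$, put
\[
x^\ell_e:=\frac{x_e}{\max\{1,x(A,B)\}},\qquad
\kappa^\ell_e:=\frac{x_e}{x(A,B)},\qquad
m_\ell:=\min\{1,x(A,B)\}.
\]
Both vectors are zero elsewhere. Thus $x^\ell\leq\kappa^\ell$, and their total values are $m_\ell$ and $1$. If $x^\ell_e<x_e$ for some $e\in E(A,B)$, regard the remainder as a separate parallel edge of the same cost. These remainders, and the edges in no link, are \emph{ordinary}.

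The digraph $D$ has the vertices $V$ and two \emph{hubs} $h_{\ell,A},h_{\ell,B}$ for each link. Its arcs and their values $z$ are as follows.
\begin{itemize}
\item An ordinary edge gives two opposite arcs, each with the value of that edge.
\item The two hubs of a link are joined by two opposite arcs of value one.
\item For each end $A$ of a link $\ell$ and each edge $e$ of $\ell$, with endpoint $u\in A$, there is a \emph{delivery} $h_{\ell,A}\to u$ of value $x^\ell_e$ and a \emph{feed} $u\to h_{\ell,A}$ of value $\kappa^\ell_e$.
\end{itemize}
Arcs entering $r$ are omitted. Every arc that does not join two hubs is \emph{labelled} by the edge it came from. For $U\subseteq V$, let $\widehat U$ consist of $U$ and the hubs of all links with both ends contained in $U$.
\end{definition}

Routing a bundle through its hubs loses no connectivity.

\begin{lemma}[Feasibility]\label{lem:feasible}
The vector $z$ satisfies the hypothesis of Lemma~\ref{lem:rooted}. If $r\notin S\in\cH$, then $z(\delta^-(\widehat S))=2+\epsilon_S$.
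\end{lemma}

\begin{proof}
Let $W\not\ni r$ be a nonempty vertex set of $D$, and put $U:=W\cap V$.

Suppose that $U=\varnothing$, and take a hub in $W$. Its feeds contribute one. A second unit comes from the arc out of its partner if the partner lies outside $W$, and from the partner's feeds otherwise.

Now suppose that $U\ne\varnothing$. Fix a link $\ell=\{A,B\}$ and consider its edges between $A\setminus U$ and $B\cap U$. Their $x^\ell$-value is at most the value of the following arcs entering $W$:
\begin{itemize}
\item their deliveries into $B$, if $h_{\ell,B}\notin W$;
\item the arc $h_{\ell,A}\to h_{\ell,B}$, if $h_{\ell,B}\in W$ and $h_{\ell,A}\notin W$;
\item their feeds into $h_{\ell,A}$, if both hubs are in $W$.
\end{itemize}
Exchanging $A$ and $B$ uses different arcs. Summing over links and ordinary edges gives $z(\delta^-(W))\geq x(\delta(U))\geq2$.

Finally, the ends of a link are siblings. So the arcs entering $\widehat S$ are exactly the ordinary arcs and deliveries that have their head in $S$ and their label in $\delta(S)$. Their total value is $x(\delta(S))$.
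\end{proof}

Call a random $2$-rooted arc set $K$ of $D$ \emph{admissible} if it contains each arc with probability equal to its $z$-value. By Lemmas~\ref{lem:rooted} and~\ref{lem:feasible}, an explicit admissible distribution exists.

In an admissible $K$, both arcs between partner hubs are always present. Each hub is entered at least twice and on average exactly twice, so it has exactly one feed. A member $S\in\cH$ is \emph{good} in $K$ if $r\notin S$ and $d_K(\widehat S)=2$. Otherwise it is \emph{bad}.

\begin{lemma}[Counting deliveries]\label{lem:count}
Let $K$ be admissible and $r\notin N\in\cH$. Then $\Pr[N\text{ is bad}]\leq\epsilon_N$. Let $\ell$ be a link with an end containing $N$, let $j$ be the number of its deliveries into $N$, and put $m:=x^\ell(\delta(N))$. Then
\[
\Pr[j\geq1]\geq2m-1-\epsilon_N.
\]
If $N$ is itself an end of $\ell$, then $\Pr[j\geq1]\geq m_\ell-\epsilon_N$.
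\end{lemma}

\begin{proof}
The integer $g:=d_K(\widehat N)-2$ is nonnegative and has mean $\epsilon_N$. This proves the first claim.

Let $h$ be the hub at the end containing $N$, and let $I$ indicate that the feed of $h$ has its tail outside $N$. Then
\[
2\leq d_K(\widehat N\cup\{h\})=(2+g-j)+1+I,
\]
so $(j-1)_+\leq g+I$. Hence $\Pr[j\geq1]=\E[j]-\E[(j-1)_+]\geq m-\epsilon_N-\E[I]$. We have $\E[I]=1-\kappa^\ell(\delta(N))\leq1-m$, and $I=0$ when $N$ is an end.
\end{proof}

\subsection{Surgery at a good set}\label{sec:surgery}

A good set separates the connectivity requirements inside it from those outside it.

\begin{lemma}[Surgery]\label{lem:surgery}
Let $K$ be $2$-rooted and let $N$ be good in $K$. Each of the following operations produces a $2$-rooted arc set.
\begin{enumerate}
\item[(a)] Move the tail of an arc leaving $\widehat N$ to another vertex of $\widehat N$.
\item[(b)] Let $K'$ be a $2$-rooted arc set in which $N$ is good and the two arcs entering $\widehat N$ have the same tails as in $K$. Replace the arcs of $K$ with heads in $\widehat N$ by the arcs of $K'$ with heads in $\widehat N$.
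\end{enumerate}
\end{lemma}

\begin{proof}
Let $d$ be the new in-degree function, so $d(\widehat N)=2$. Take a nonempty $W\not\ni r$. If $W$ contains $\widehat N$ or is disjoint from it, then $d(W)=d_K(W)$. If $W\subseteq\widehat N$, then $d(W)$ equals $d_K(W)$ in (a) and $d_{K'}(W)$ in (b). In the remaining case, submodularity gives
\[
d(W)\geq d(W\cap\widehat N)+d(W\cup\widehat N)-d(\widehat N)\geq2.\qedhere
\]
\end{proof}

\subsection{Aligning the two directions of a link}\label{sec:align}

Let $\ell=\{A,N\}$ be a link. We say that $\ell$ is \emph{aligned at $N$} if it has exactly one delivery into $N$, and it has either no delivery into $A$ or one with the same label. This event depends only on the arcs with heads in $A\cup N$.

A \emph{schedule} is a sequence of triples $(\ell_i,N_i,\ell_i')$, with distinct links $\ell_i$, such that:
\begin{itemize}
\item $N_i$ is an end of $\ell_i$, and $r\notin N_i$;
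\item $\ell_i'\ne\ell_i$ is a link with an end containing $N_i$;
\item for $i<k$, the set $N_k$ either contains both ends of $\ell_i$ or is disjoint from both.
\end{itemize}

\begin{lemma}[Alignment]\label{lem:align}
Given a schedule, one can compute in polynomial time an explicit admissible distribution such that, for every $i$,
\begin{equation}\label{eq:align}
\Pr[\ell_i\text{ is aligned at }N_i]\geq m_{\ell_i}-4\bigl(1-x^{\ell_i'}(\delta(N_i))\bigr)-6\epsilon_{N_i}.
\end{equation}
\end{lemma}

\begin{proof}
Start from any explicit admissible distribution and process the triples in order. Write the current triple as $(\ell,N,\ell')$, where $\ell=\{A,N\}$, and put $m:=m_\ell$ and $m':=x^{\ell'}(\delta(N))$.

{\bf One step.}
Let $\cE$ be the event that the arcs entering $\widehat N$ are exactly one delivery of $\ell$ and one delivery of $\ell'$. It occurs whenever $N$ is good and both links deliver into $N$. By Lemma~\ref{lem:count},
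\begin{equation}\label{eq:clean}
\Pr[\cE]\geq(m-\epsilon_N)+(2m'-1-\epsilon_N)-1-\epsilon_N=m-2(1-m')-3\epsilon_N.
\end{equation}
If $\Pr[\cE]=0$, this makes the right side of Eq.~\eqref{eq:align} negative, and we do nothing.

Otherwise, for $K\in\cE$, let $p(K)$ be the label of the delivery of $\ell$ into $N$. Let $f(K)$ be the label of the first delivery of $\ell$ into $A$, in a fixed order, if there is one. Put
\[
\mu_e:=\Pr[\cE,\ p=e],\qquad\nu_e:=\Pr[\cE,\ f=e].
\]
Admissibility gives $\mu,\nu\leq x^\ell$.

Leave the outcomes outside $\cE$ unchanged. For $K\in\cE$, draw $K'$ from the law conditioned on $\cE$, coupled with $K$ so that $p(K')$ and $f(K)$ agree as often as possible. Then apply Lemma~\ref{lem:surgery}(b). This is allowed because in both outcomes the arcs entering $\widehat N$ come from the same two hubs.

The joint law of the arcs with heads in $\widehat N$ is preserved, and all other arcs are untouched. So the new distribution is admissible. The probability that $\cE$ occurs, $f(K)$ exists, and $f(K)\ne p(K')$ is
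\[
\sum_e(\nu_e-\mu_e)_+\leq\sum_e(x^\ell_e-\mu_e)=m-\Pr[\cE].
\]
On the rest of $\cE$, the link is now aligned at $N$. It is therefore aligned with probability at least $2\Pr[\cE]-m$, and Eq.~\eqref{eq:clean} gives Eq.~\eqref{eq:align}.

{\bf Earlier links.}
If both ends of an earlier link lie in $N$, its alignment event depends only on arcs with heads in $\widehat N$, whose joint law is preserved. If both ends are disjoint from $N$, the event is untouched. In either case its probability does not change.

{\bf Running time.}
After each step, regard the probabilities of the listed outcomes as nonnegative variables summing to one. Impose the marginals $z$ and the inequalities \eqref{eq:align} established so far, and pass to a vertex of this feasible system. Apart from nonnegativity, it has polynomially many constraints. Their coefficients are $0$ or $1$, and their right sides depend only on the input. Hence the number of outcomes and the encoding length stay bounded by one fixed polynomial.
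\end{proof}

\subsection{Chain edges cost four thirds}\label{sec:chain}

We first apply the construction to the hierarchy of tight sets, where nothing can fail.

\begin{lemma}[Edgewise rounding]\label{lem:chain}
One can compute in polynomial time an explicit distribution over tours in which every chain edge $e$ has expected multiplicity $\frac43x_e$, and every other edge has expected multiplicity at most $\frac43x_e+\frac23\min\{x_e,1-x_e\}$.
\end{lemma}

\begin{proof}
Use the hierarchy $\cH_0$, and let the links be the pairs $\{A_i,A_{i+1}\}$ of all chains. Each link has value one and tight ends. By Lemma~\ref{lem:count}, every member of $\cH_0$ avoiding $r$ is always good, and every link always has a delivery into each end. The expected number of deliveries into an end is one, so there is exactly one.

For each chain, schedule the triple $(\{A_1,A_2\},A_2,\{A_2,A_3\})$, taking the chains in order of increasing size. By laminarity this is a schedule. Let $K$ have the distribution given by Lemma~\ref{lem:align}. In every chain, the two deliveries of the first link then have the same label with probability one.

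{\bf Removing the hubs.}
Define an arc set $K^\circ$ on $V$. Keep the ordinary arcs of $K$, and replace each delivery into $v$ with label $uv$ by the arc $u\to v$. For $v\ne r$, the arc $u\to v$ belongs to $K^\circ$ with probability $x_{uv}$.

We claim that $K^\circ$ is $2$-rooted. First let $U\subseteq V\setminus\{r\}$ be nonempty and overlap no member of $\cH_0$. If one end of a link meets $U$, then either both ends lie in $U$ or the other end is disjoint from $U$. Hence
\[
d_{K^\circ}(U)=d_K(\widehat U)\geq2,
\]
with equality when $U\in\cH_0$.

Now suppose that some nonempty $U\not\ni r$ has $d_{K^\circ}(U)\leq1$, and choose one that overlaps as few members of $\cH_0$ as possible. It overlaps some $S\in\cH_0$, necessarily with $r\notin S$. Submodularity gives
\[
d_{K^\circ}(U\cap S)+d_{K^\circ}(U\cup S)\leq3.
\]
So one of these two sets is entered at most once. By laminarity it overlaps fewer members than $U$ does, a contradiction. This proves the claim.

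{\bf The tour.}
Let $H$ be the simple graph underlying $K^\circ$. Two arcs entering the same set have different labels, so $H$ is two-edge-connected. Moreover, $\Pr[e\in H]\leq\min\{2x_e,1\}$.

Every vertex other than $r$ is entered exactly twice. By Lemma~\ref{lem:rooted}, $K^\circ$ is the disjoint union of two arborescences. Choose one uniformly at random and let $T$ be its underlying tree, so that $\Pr[e\in T]\leq x_e$. Each arborescence enters every member of $\cH_0$ avoiding $r$ exactly once. Thus $T[S]$ is connected for every $S\in\cH_0$.

Given $H$ and $T$, sample $Z\subseteq H$ by Lemma~\ref{lem:even}. Add to $Z$ two copies of each $e\in T$ such that
\begin{itemize}
\item $e$ is not a chain edge and $e\notin Z$, or
\item $e$ is a chain edge and $Z$ contains no edge of its link.
\end{itemize}
All degrees are even. For each edge of $T$, the result contains an edge between the same two siblings. By induction over $\cH_0$ every member induces a connected subgraph, so we have a tour.

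{\bf Multiplicities.}
An edge that is not a chain edge has expected multiplicity
\[
\tfrac23\Pr[e\in H]+\tfrac23\Pr[e\in T]\leq\tfrac23\min\{2x_e,1\}+\tfrac23x_e=\tfrac43x_e+\tfrac23\min\{x_e,1-x_e\}.
\]

Now fix $K^\circ$, $T$, and a chain. For $1<i<k$, the edges of $H$ leaving $A_i$ all lie in its two links, and $Z$ contains an even number of them. So $|Z\cap E(A_i,A_{i+1})|$ has the same parity for all $i$. The first link contains exactly one edge of $H$, so this parity is odd with probability $2/3$.

If a link contains one edge of $H$, that edge lies in $T$ and has expected multiplicity $\frac23+2\cdot\frac13=\frac43$.

If a link contains two edges of $H$, the number of them in $Z$ has mean $4/3$ and equals one with probability $2/3$. It must equal two with the remaining probability $1/3$. In particular it is never zero, so nothing is added to this link, and each of its two edges has expected multiplicity $2/3$.

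In both cases, the conditional expected multiplicity of a chain edge $e$ is $2/3$ times the number of arcs of $K^\circ$ on $e$. That number has mean $2x_e$.
\end{proof}

\subsection{Rounding across scales}\label{sec:scales}

We next use a hierarchy determined by the metric. We make no attempt to optimize the constant.

\begin{lemma}[A cheap two-edge-connected multigraph]\label{lem:scales}
One can compute in polynomial time a two-edge-connected spanning multigraph $H$ with $c(H)\leq c(x)+300\,\Phi(x)$.
\end{lemma}

\begin{proof}
{\bf The error budget.}
Let $u_e\leq c_e$ be the least $t$ at which both endpoints of $e$ lie in one part of $\cP_t$. Put $t^*:=\max_eu_e$ and $\sigma:=\sum_ex_e(c_e-u_e)$. Since
\[
\MST=\int_0^{t^*}(|\cP_t|-1)\,dt,\qquad
\sum_ex_eu_e=\int_0^{t^*}\Bigl(|\cP_t|+\frac12\sum_{N\in\cP_t}\epsilon_N\Bigr)dt,
\]
we have $c(x)-\MST=\sigma+\int_0^{t^*}(1+\frac12\sum_N\epsilon_N)\,dt$.

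For $t<t^*$ and $N\in\cP_t$, define
\[
b_t(N):=\one[r\in N]+\epsilon_N+\sum_{B\in\cP_t\setminus\{N\}}\|x(N,B)\|.
\]
Put $\Delta(t):=\sum_Nb_t(N)$ for $t<t^*$, and $\Delta(t):=0$ otherwise. Then $\int_0^\infty\Delta(t)\,dt\leq2(\Phi(x)-\sigma)$.

{\bf The hierarchy.}
Let $t_i:=s2^i$ for $i\in\mathbb Z$. If $\log_2s$ is uniform in $[0,1)$, the mean of $\sum_it_i\Delta(t_i)$ is $\int_0^\infty\Delta(t)\,dt/\ln2$. Choose $s\in[1,2)$ minimizing this sum. It suffices to try $s=1$ and the values at which some $t_i$ is an edge cost, because the sum is right-continuous and is nondecreasing between these values.

Let $\cH$ consist of the singletons and the parts of all the partitions $\cP_{t_i}$. All distances within a part of $\cP_0$ are zero. We choose no links there and add all these edges to $H$ for free.

Every other $S\in\cH$ belongs to $\cP_{t_{i+1}}\setminus\cP_{t_i}$ for a unique $i$, and its children are parts of $\cP_{t_i}$. Put $w_S:=t_{i+1}$, put $b(N):=b_{t_i}(N)$ for each child $N$, and let $\Delta_S$ be the sum of $b(N)$ over the children. Then
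\begin{equation}\label{eq:budget}
\Gamma:=\sum_Sw_S\Delta_S\leq2\sum_it_i\Delta(t_i)\leq\frac4{\ln2}(\Phi(x)-\sigma).
\end{equation}
Every edge $e$ between two children of $S$ satisfies
\begin{equation}\label{eq:cost}
c_e\leq w_S+(c_e-u_e).
\end{equation}

{\bf Links and schedule.}
Let the links be the pairs of children of these sets $S$ with $x(A,B)>3/4$. Then $\kappa^\ell\leq\frac43x$. The ordinary value between two siblings is at most $3\|x(A,B)\|$. So the total ordinary value $W_S$ between the children of $S$ satisfies $W_S\leq\frac32\Delta_S$.

Call a child $N$ of $S$ \emph{regular} if $b(N)<1/4$. Such a child avoids $r$. Each value $x(N,B)$, for $B\in\cP_{t_i}\setminus\{N\}$, is within less than $1/4$ of $0$ or $1$. The number of values near $1$ differs from $2$ by at most $b(N)$. Hence exactly two parts $B$ have $x(N,B)>3/4$.

The links between regular children of $S$ thus form paths and cycles. Discard one link from each cycle, and traverse each resulting path $N_0,\ldots,N_k$. For $1\leq j\leq k$, let $B_j\ne N_{j-1}$ be the other part with $x(N_j,B_j)>3/4$. The edges $E(N_j,B_j)$ lie between a single pair of siblings, possibly higher in the hierarchy, and this pair is a link $\ell_j'$. Schedule $(\{N_{j-1},N_j\},N_j,\ell_j')$ for $j=1,\ldots,k$.

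Taking the sets $S$ in order of increasing size gives a schedule. Let $K$ have the distribution given by Lemma~\ref{lem:align}.

{\bf The multigraph.}
For each link choose a \emph{reference label}: the label of one of its deliveries if there is one, and otherwise the label of one of its feeds. At each good end, replace the feed by the feed with the reference label. By Lemma~\ref{lem:surgery}(a), the arc set stays $2$-rooted. These moves change no in-degree $d_K(\widehat S)$, so they can be made one after another.

Let $H$ contain one copy of every label that occurs. Every link contributes at least one edge. For each $S$, add edges of cost at most $w_S$ that join the components of the graph of links on its children. Then $H[S]$ is connected for every $S\in\cH$.

To see that $H$ is two-edge-connected, take a nonempty $U\subseteq V\setminus\{r\}$. If $U$ splits both ends of some link, then each end contains an edge of $H$ crossing $U$.

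Otherwise every link $\{A,B\}$ has an unsplit end, say $A$. Extend $U$ to a vertex set $W$ of $D$ by placing both hubs on the side of $A$. If $A\subseteq U$, the only arc of this link that can enter $W$ is the feed from $B$. If $A\cap U=\varnothing$, the only such arcs are the deliveries into $B\cap U$. In both cases their labels are distinct and cross $U$. The same is true of the ordinary arcs entering $W$. So $H$ has at least $d_K(W)\geq2$ edges crossing $U$.

{\bf Cost of the joining edges.}
Suppose that the links on the $k$ children of $S$ form $q\geq2$ components. The $x$-value between the children is at least $k-1+\frac12\sum_N\epsilon_N-\frac12\epsilon_S$. The value between the $j$ children of one component is at most $j-1$ plus half the sum of their $\epsilon_N$. All edges between components are ordinary, so
\[
q-1\leq W_S+\epsilon_S/2.
\]
If $S\ne V$, then $\epsilon_S\leq b(S)$ and $w_S$ is at most half the weight of the parent of $S$. The joining edges therefore cost at most $(\frac32+\frac14)\Gamma$.

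{\bf Cost of the labels.}
Write each link as $\ell=\{A,N\}$, where $N$ is the scheduled end if there is one. Let $j_A$ and $j_N$ count its deliveries into the two ends. Let $X_\ell$ count its labels in $H$ that are not labels of deliveries into $A$, and let $w_\ell$ be the weight of the parent of its ends.

The deliveries into the ends $A$, together with one direction of each ordinary edge, have expected cost at most $c(x)$. We bound all other labels by Eq.~\eqref{eq:cost}. They come from the other direction of an ordinary edge, from a delivery into $N$, or from one of the two original feeds. So each edge $e$ occurs among them at most $(1+\frac83)x_e\leq4x_e$ times in expectation. Hence
\begin{equation}\label{eq:total}
\E[c(H)]\leq c(x)+4\sigma+\tfrac74\Gamma+\tfrac32\Gamma+\sum_\ell w_\ell\E[X_\ell].
\end{equation}

We always have $X_\ell\leq j_N+2$, so $\E[X_\ell]\leq3$. We distinguish three kinds of links.

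\emph{Links with an irregular end.} An irregular child $N$ is an end of at most $\frac43(2+\epsilon_N)\leq12b(N)$ links. We charge it $36b(N)$.

\emph{Discarded links.} A cycle on $j$ regular children has $x$-value at most $j-1+\frac12\sum\epsilon_N$. It follows that $\sum b(N)\geq2$ over the cycle. We pay for its discarded link by charging each of its members $\frac32b(N)$.

\emph{Scheduled links.} By the choice of reference labels,
\[
X_\ell\leq j_N-\one[\ell\text{ is aligned at }N]+\one[j_A=0]+\one[A\text{ is bad}]+\one[N\text{ is bad}].
\]
Lemmas~\ref{lem:count} and~\ref{lem:align} give
\[
\E[X_\ell]\leq(1-m_\ell)+4\bigl(1-x^{\ell'}(\delta(N))\bigr)+7\epsilon_N+2\epsilon_A.
\]
Let $B$ be the part that defined $\ell'$, and let $M$ be the $x$-value between the ends of $\ell'$. Then
\[
1-m_\ell\leq\|x(A,N)\|,\qquad
1-x^{\ell'}(\delta(N))\leq\|x(N,B)\|+(1-1/M)_+.
\]
A regular child plays each of the roles $A$ and $N$ at most once. Apart from the terms $4(1-1/M)_+$, it is therefore charged at most $9b(N)$.

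So far no child is charged more than $36b(N)$, and these charges contribute at most $36\Gamma$.

For the remaining terms, fix $\ell'$ with $M>1$. At each scale, its edges contain at most $\frac43M$ bundles of value greater than $3/4$, and each bundle is used by at most two triples. The weights of the scales at or below that of $\ell'$ sum to $2w_{\ell'}$. Thus $\ell'$ contributes at most
\[
4\Bigl(1-\frac1M\Bigr)\cdot\frac83M\cdot2w_{\ell'}=\frac{64}3\|M\|\,w_{\ell'}.
\]
The sum of $\|M\|$ over the links between children of one set $S$ is at most $\Delta_S/2$. These terms therefore total at most $\frac{32}3\Gamma$.

{\bf Conclusion.}
Since $\frac74+\frac32+36+\frac{32}3<50$ and $200/\ln2<300$, Eqs.~\eqref{eq:budget} and~\eqref{eq:total} give
\[
\E[c(H)]\leq c(x)+4\sigma+300(\Phi(x)-\sigma)\leq c(x)+300\,\Phi(x).
\]
The distribution is explicit, so we return its cheapest outcome.
\end{proof}

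\subsection{Sharpness}\label{sec:sharp}

We finish with a family on which both bounds are asymptotically exact.

\begin{lemma}[The $k$-donuts]\label{lem:sharp}
There are instances and feasible points $x$ with $\Psi(x),\Phi(x)=o(c(x))$ whose optimal tours cost $(\frac43-o(1))c(x)$.
\end{lemma}

\begin{proof}
For $k\geq4$, arrange $k$ regions in a ring. Each region consists of two paths of $k$ unit-cost edges of value one. At each end of the region, the two paths are joined by a unit-cost edge of value $1/2$. Each path is joined to the corresponding path of the next region by an edge of cost $k$ and value $1/2$. Take the shortest-path metric. This is the $k$-donut of \cite{bs21}. It has $c(x)=3k^2+k$, and its optimal tour costs $4k^2-2k+2$; see also \cite[Proposition~10]{bha26}.

The regions are tight, and consecutive regions are joined by total value one. So the support edges between regions are all chain edges, except possibly the four at the region containing $r$. These four and the $2k$ unit-cost edges of value $1/2$ give $\Psi(x)\leq3k$.

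Next, $\MST=3k^2$. The integrand in Definition~\ref{def:phi} equals $2k$ for $t<1$ and vanishes for $t\geq1$. Hence $\Phi(x)=3k$.
\end{proof}

On this family, Eq.~\eqref{eq:classical} gives only the ratio $13/9+o(1)$.

\section*{Acknowledgements and AI Disclosure}
This paper was written by an AI system. No proof relies on computer calculation.

\end{document}
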